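\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ass}{\mathsf{As}^S}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\algso}{\alg(S,\sO)}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\cat}{\mathsf{cat}}
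\newcommand{\Catab}{\mathsf{Cat}_{\M}^{\{a,b\}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbT}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Admissibility of Augmented Operadic Collections]{A Direct Proof of the Admissibility of Augmented Operadic Collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yau's theorem that augmented operadic collections in convenient model categories are admissible. The key observation is that all maps in a convenient model category are weak equivalences, after which the model category axioms can be checked directly. We also prove the converse of the theorem, so it has no extension to base categories with non-trivial homotopy theory. Finally, we show that wheeled operads, wheeled properads, and wheeled props in chain complexes over a field of characteristic zero have no Dwyer-Kan model category structure.
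\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns model categories of operad-like structures whose color sets are allowed to vary. The prototype is the Dwyer-Kan model category structure on simplicial categories \cite{bergner}, which was carried over to other enrichments in \cite{bm13,lurie,muro}. Analogues were then constructed for colored operads \cite{cav14,cm13,robertson}, props \cite{cav15,hr}, and properads \cite{hry}.

To treat these structures and their wheeled versions \cite{mms,yj} together, Yau \cite{yau} introduced augmented operadic collections, which are close to the operadic families of \cite{cav15}. Such a collection is called admissible when its algebras carry the Dwyer-Kan model category structure. Our first goal is a simpler proof of the main theorem of \cite{yau} (1.0.1), with all its definitions unchanged. It is proved below as Theorem \ref{main}.

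\begin{theorem}[Yau]\label{intro.main}
If $\M$ is a convenient model category (Def.\ \ref{def:convenient}), then all augmented operadic collections in $\M$ are admissible.
\end{theorem}

The only earlier proof known to us is the one in \cite{yau}. It starts from the model category of enriched categories \cite{bm13,muro}, extends it to enriched categories with extra entries, constructs fibrant replacements and path objects for algebras, and applies a transfer theorem. We need none of these. Our proof has two steps.
\begin{enumerate}
\item Convenience includes a condition called the isofibration axiom. Applying it to one functor between categories with two objects shows that \emph{every map in $\M$ is a weak equivalence}.
\item Whether a map of algebras is a Dwyer-Kan weak equivalence then depends only on which color sets are empty. Both factorizations come from a factorization of the color map and the small object argument over a fixed color set.
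\end{enumerate}

The second main theorem of \cite{yau}, on Quillen equivalences, follows in a few lines under weaker hypotheses (Theorem \ref{qeq}). We also recover the supplementary assertions in \cite{yau} (6.5.5), with one necessary correction. The generating sets given there always detect the fibrations and trivial fibrations, but their domains need not be small. They are small for all the collections defined by graphs (Prop.\ \ref{generators} and Example \ref{ex:powerset}).

Step (1) shows that the scope of Theorem \ref{intro.main} is much narrower than the examples in \cite{yau} (6.5.3) indicate. With their usual model structures, simplicial sets, chain complexes, simplicial modules, and small categories are not convenient. One might hope to include them by weakening the definition of convenience. The next result, which combines Theorems \ref{converse} and \ref{wheeled}, shows that this is impossible: the conclusion of Theorem \ref{intro.main} itself implies the conclusion of step (1).

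\begin{theorem}
Suppose $\M$ is a combinatorial monoidal model category with cofibrant unit.
\begin{enumerate}
\item All augmented operadic collections in $\M$ are admissible if and only if $\M$ is convenient, if and only if every map in $\M$ is a weak equivalence.
\item If $\M$ is the category of chain complexes over a field of characteristic zero, then the collections for wheeled operads, wheeled properads, and wheeled props are not admissible.
\end{enumerate}
\end{theorem}

The results quoted in the first paragraph have independent proofs and are unaffected. We make no claim about the existence of the model structure for wheeled structures in simplicial sets.

Both steps have antecedents. The functor in step (1) is the one used in \cite{yau} (6.3.3) to show that the category of sets fails the isofibration axiom. What we add is that, after a fibrant replacement, the same test applies to a general $\M$. Step (2) is an instance of the method of building model structures on a bifibration from its base and fibers, due to Roig \cite{roig} and Stanculescu \cite{stanculescu} and developed in \cite{cagne,hp}. The base here carries one of the nine model structures on sets, which were pointed out by Goodwillie and are described in \cite{camarena}. We give the argument in full instead of invoking that theory.

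Section \ref{sec:collections} collects the definitions, and Section \ref{sec:main} proves Theorem \ref{intro.main}. The remaining sections are not needed for that proof. Section \ref{sec:complements} treats Quillen equivalences and generating sets, and Section \ref{sec:obstructions} contains the converse and the wheeled counterexample.

\section{Operadic Collections}\label{sec:collections}

Here we fix notation and review the definitions of \cite{yau}. In the whole paper, $(\M,\otimes,\one)$ is a combinatorial monoidal model category with cofibrant unit. Thus $\M$ is closed symmetric monoidal, locally presentable, and cofibrantly generated, and it satisfies the pushout product axiom. We write $\varnothing$ for its initial object, and $I$ and $J$ for its sets of generating cofibrations and generating trivial cofibrations.

\subsection{Collections and Their Algebras}

Fix $S \subseteq \mathbb{N}^{\times 2}$ with $(1,1) \in S$. For a possibly empty set $\fC$, let $S(\fC)$ be the set of pairs
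\[t = (c_1,\ldots,c_m;\, d_1,\ldots,d_n)\]
of sequences in $\fC$ with $(m,n) \in S$. We call $(m,n)$ the \emph{shape} of $t$. A function $u : \fC \to \fD$ acts termwise, giving a function $t \mapsto ut$ from $S(\fC)$ to $S(\fD)$.

\begin{definition}
An \emph{operadic collection} $(S,\sO)$ in $\M$ is a functor $\fC \mapsto \sO_{\fC}$ from sets to colored operads in $\M$ such that $\sO_{\fC}$ has color set $S(\fC)$ and $\sO_u$ acts on colors by $t \mapsto ut$. A \emph{map} $(S,\sO) \to (S,\sP)$ is a natural transformation whose components are the identity on colors.
\end{definition}

Restriction along $\sO_u$ is a functor $u^* : \alg(\sO_{\fD}) \to \alg(\sO_{\fC})$ with $(u^*B)(t) = B(ut)$, and $(vu)^* = u^*v^*$.

\begin{definition}
The category $\algso$ has as objects the pairs $(\fC,A)$ with $\fC$ a set, whose elements are the \emph{colors}, and $A$ an $\sO_{\fC}$-algebra. A map $f : (\fC,A) \to (\fD,B)$ is a function $f_0 : \fC \to \fD$ together with a map $f_1 : A \to f_0^*B$ of $\sO_{\fC}$-algebras. It is a \emph{local} weak equivalence, fibration, or trivial fibration if each of its entries $A(t) \to B(f_0t)$ is such a map in $\M$.
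\end{definition}

There is an operadic collection $(S,\Ass)$ whose algebras $(\fC,A)$ consist of an $\M$-category $A^{\cat}$ with object set $\fC$, formed by the entries of shape $(1,1)$, and an object $A(t) \in \M$ with no further structure for each remaining $t$ \cite{yau} (3.3.3).

\begin{definition}
An \emph{augmented operadic collection} is an operadic collection $(S,\sO)$ equipped with a map $\alpha : (S,\Ass) \to (S,\sO)$.
\end{definition}

Restriction along $\alpha$ is a functor $\alpha^* : \algso \to \alg(S,\Ass)$ that changes neither colors nor entries. In particular, each $(S,\sO)$-algebra has an underlying $\M$-category $A^{\cat}$. The definition in \cite{yau} (6.1.1) also asks that $\alpha^*$ create and preserve filtered colimits over each fixed color set. This is automatic, since those colimits are created entrywise.

\subsection{Limits and Colimits}\label{sec:limits}

We use two textbook facts about locally presentable categories.
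\begin{itemize}
\item If a monad on such a category preserves filtered colimits, then its category of algebras is locally presentable, and the forgetful functor creates limits and filtered colimits \cite{ar} (2.78).
\item A functor between such categories has a left adjoint if and only if it preserves limits and $\kappa$-filtered colimits for some regular cardinal $\kappa$ \cite{ar} (1.66).
\end{itemize}
By the first, $\alg(\sO_{\fC})$ is locally presentable, with entrywise limits and filtered colimits. By the second, each $u^*$ has a left adjoint $u_!$, and evaluation at $t \in S(\fC)$ has a left adjoint $F_t : \M \to \alg(\sO_{\fC})$.

It follows that $\algso$ is complete and cocomplete. Given a small diagram $(\fC_i,A_i)$, let $p_i : \fC \to \fC_i$ and $q_i : \fC_i \to \fD$ be the limit and colimit cones of the color sets. The limit and colimit of the diagram are
\[\bigl(\fC,\ \lim\nolimits_i p_i^*A_i\bigr) \qquad\text{and}\qquad \bigl(\fD,\ \operatorname{colim}_i (q_i)_!A_i\bigr).\]
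Indeed, a cocone to $(\fE,B)$ is a function $w : \fD \to \fE$ with compatible maps $A_i \to q_i^*w^*B$, or equivalently $(q_i)_!A_i \to w^*B$. A cone from $(\fE,B)$ is a function $w : \fE \to \fC$ with compatible maps $B \to w^*p_i^*A_i$, and $w^*$ preserves limits.

\subsection{Admissibility and Convenience}

For an $\M$-category $A$, the ordinary category $\pi_0A$ has the same objects and the hom sets $\Ho(\M)(\one,A(x,y))$. The composite of $\varphi : x \to y$ and $\psi : y \to z$ is
\begin{equation}\label{composition}
\one \xrightarrow{\ \psi \otimes^{L} \varphi\ } A(y,z) \otimes^{L} A(x,y) \longrightarrow A(y,z) \otimes A(x,y) \longrightarrow A(x,z).
\end{equation}
An ordinary functor $F$ is an \emph{isofibration} if every isomorphism with domain $Fx$ is the image of an isomorphism with domain $x$.

\begin{definition}\label{def:admissible}
Suppose $(S,\sO,\alpha)$ is an augmented operadic collection. A map $f$ in $\algso$ is
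\begin{enumerate}
\item a \emph{weak equivalence} if it is a local weak equivalence and $\pi_0(f^{\cat})$ is essentially surjective;
\item a \emph{fibration} if it is a local fibration and $\pi_0(f^{\cat})$ is an isofibration;
\item a \emph{trivial fibration} if it is both.
\end{enumerate}
The collection is \emph{admissible} if these are the weak equivalences and fibrations of a model category structure, the \emph{Dwyer-Kan model category structure}.
\end{definition}

\begin{definition}[\cite{yau} (6.3.1 and 6.5.2)]\label{def:convenient}
We call $\M$ \emph{convenient} if, in addition to our standing assumptions, the following hold.
\begin{enumerate}
\item (\emph{Isofibration axiom}) If an $\M$-functor $f$ is the identity on objects and is a fibration between fibrant objects on each hom object, then $\pi_0f$ is an isofibration.
\item There are a lax symmetric monoidal functor $R : \M \to \M$ with fibrant values and a monoidal natural weak equivalence $\eta : \Id \to R$.
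\item $\M$ is right proper and satisfies the monoid axiom, and filtered colimits of weak equivalences are weak equivalences.
\item The fold map $\one \amalg \one \to \one$ factors, in cocommutative comonoids, as a cofibration followed by a weak equivalence.
\end{enumerate}
\end{definition}

Conditions (3) and (4) play no role in our proof.

\section{Homotopy Theory over a Convenient Model Category}\label{sec:main}

This section contains the proof of Theorem \ref{intro.main}.

\subsection{Isofibration Axiom}

\begin{lemma}\label{collapse}
If $\M$ is convenient, then every map in $\M$ is a weak equivalence.
\end{lemma}

\begin{proof}
Consider two $\M$-categories with object set $\{a,b\}$. The first, $\bbD$, has
\[\bbD(a,a) = \bbD(b,b) = \one, \qquad \bbD(a,b) = \bbD(b,a) = \varnothing.\]
In the second, $\bbT$, every hom object is terminal. Applying $R$ to the hom objects of $\bbD$ gives an $\M$-category $R\bbD$ and an $\M$-functor $\eta : \bbD \to R\bbD$ that induces an isomorphism on $\pi_0$.

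The isofibration axiom applies to the unique $\M$-functor $R\bbD \to \bbT$ that fixes $a$ and $b$. All hom sets of $\pi_0\bbT$ are singletons, so $a \cong b$ in $\pi_0\bbT$. Lifting this isomorphism shows that $a \cong b$ in $\pi_0R\bbD \cong \pi_0\bbD$. By \eqref{composition}, the identity of $a$, which is the identity of $\one$ in $\Ho(\M)$, then factors through
\[\bbD(b,a) \otimes \bbD(a,b) \cong \varnothing.\]
Since $\varnothing$ is initial in $\Ho(\M)$, the cofibration $\varnothing \to \one$ is invertible in $\Ho(\M)$. It is therefore a weak equivalence \cite{hovey} (1.2.10).

By the pushout product axiom, $\varnothing \to X$ is a weak equivalence for every cofibrant $X$. Cofibrant replacement extends this to every $X$, and the $2$-out-of-$3$ property finishes the proof.
\end{proof}

\begin{lemma}\label{classes}
Suppose $\M$ is convenient and $(S,\sO,\alpha)$ is an augmented operadic collection. A map $f : (\fC,A) \to (\fD,B)$ in $\algso$ is
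\begin{enumerate}
\item a weak equivalence if and only if $\fC$ and $\fD$ are both empty or both non-empty;
\item a fibration if and only if it is a local fibration and either $f_0$ is surjective or $\fC$ is empty;
\item a trivial fibration if and only if it is a local trivial fibration and $f_0$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{collapse}, $f$ is a local weak equivalence, and $\pi_0$ of any $\M$-category has exactly one map from each object to each object. A functor between two such categories is essentially surjective unless its source is empty and its target is not. It is an isofibration exactly when it is surjective on objects or has empty source. This proves (1) and (2), which imply (3).
\end{proof}

\subsection{Factorizations}

The next lemma is the case we need of a construction in \cite{stanculescu} (2.2); see also \cite{cagne}.

\begin{lemma}\label{factor}
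Suppose $f : (\fC,A) \to (\fD,B)$ is a map in $\algso$ and $f_0$ factors as
\[\fC \xrightarrow{\ i\ } \fE \xrightarrow{\ p\ } \fD\]
with $i$ injective. Then there is a factorization $f = qj$ with $j_0 = i$ and $q_0 = p$, functorial in $(f,i,p)$, such that:
\begin{itemize}
\item $q$ is a local trivial fibration.
\item $j$ has the left lifting property with respect to all local trivial fibrations that are surjective on colors.
\end{itemize}
\end{lemma}

\begin{proof}
The map $f_1 : A \to i^*p^*B$ has an adjoint $i_!A \to p^*B$ in $\alg(\sO_{\fE})$. Choose a regular cardinal $\kappa$ such that the domains of the maps in $I$ are $\kappa$-presentable. Run the small object argument \cite{hovey} (2.1.14) in $\alg(\sO_{\fE})$ for $\kappa$ steps, using the maps $F_t(\iota)$ with $t \in S(\fE)$ and $\iota \in I$. The result is a factorization
\[i_!A \xrightarrow{\ k\ } Z \longrightarrow p^*B\]
in which the second map is a local trivial fibration and $k$ lifts against all local trivial fibrations in $\alg(\sO_{\fE})$. This defines $j : (\fC,A) \to (\fE,Z)$ and $q : (\fE,Z) \to (\fD,B)$.

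The cardinal $\kappa$ does not depend on $\fE$. So a map of triples $(f,i,p) \to (f',i',p')$ with middle component $w : \fE \to \fE'$ induces a map $Z \to w^*Z'$ stage by stage: the cell attached for a lifting problem at $t$ goes to the cell attached for the induced lifting problem at $wt$. This gives functoriality.

Now suppose $rg = hj$, where $r : (\fX,U) \to (\fY,V)$ is a local trivial fibration with $r_0$ surjective. Since $i$ is injective, there is a function $\ell : \fE \to \fX$ with $\ell i = g_0$ and $r_0\ell = h_0$. By adjunction, a lift with color map $\ell$ is the same as a diagonal in the square
\[\xymatrix{i_!A \ar[r] \ar[d]_-{k} & \ell^*U \ar[d]^-{\ell^*r_1}\\ Z \ar[r]_-{h_1} \ar@{.>}[ur] & \ell^*r_0^*V}\]
in $\alg(\sO_{\fE})$, whose top map is adjoint to $g_1$. The diagonal exists because $\ell^*r_1$ is a local trivial fibration.
\end{proof}

\subsection{Dwyer-Kan Model Structure}

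\begin{theorem}\label{main}
If $\M$ is convenient, then each augmented operadic collection $(S,\sO,\alpha)$ in $\M$ is admissible. The trivial fibrations of $\algso$ are the local trivial fibrations that are surjective on colors, and the fibrant objects are those with fibrant entries.
\end{theorem}

\begin{proof}
Call a map a cofibration if it has the left lifting property with respect to the trivial fibrations. We check the axioms using Lemma \ref{classes}. Limits and colimits exist by Section \ref{sec:limits}. The description of the weak equivalences makes the $2$-out-of-$3$ property evident. Weak equivalences and fibrations are closed under retracts, because each condition in Lemma \ref{classes} is. So are cofibrations, being defined by a lifting property.

\emph{Factorization.} Given $f : (\fC,A) \to (\fD,B)$, apply Lemma \ref{factor} to the two functorial factorizations
\[\fC \longrightarrow \fC \amalg \fD \longrightarrow \fD \qquad\text{and}\qquad \fC \longrightarrow \fC \amalg (\fC \times \fD) \longrightarrow \fD\]
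of $f_0$, in which the second summand maps to $\fD$ by the identity and by the projection, respectively. The first gives a cofibration followed by a trivial fibration. In the second, the middle set is empty if $\fC$ is empty, and otherwise it is non-empty and surjects onto $\fD$. So it gives a trivial cofibration followed by a fibration.

\emph{Lifting.} Cofibrations lift against trivial fibrations by definition. Consider a lifting problem for a trivial cofibration $(\fC,A) \to (\fD,B)$ and a fibration $r : (\fX,U) \to (\fY,V)$. If $\fX$ is non-empty, then $r$ is a trivial fibration and a lift exists. If $\fX$ is empty, then so is $\fC$, and hence so is $\fD$. The problem then factors through the trivial fibration $(\fX,U) \to (\fX,r_0^*V)$, so again a lift exists.

This proves admissibility. The trivial fibrations were identified in Lemma \ref{classes}. The terminal algebra has one color and terminal entries, so Lemma \ref{classes}(2) gives the description of the fibrant objects.
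\end{proof}

\section{Quillen Equivalences and Generating Sets}\label{sec:complements}

We now turn to the results that accompany the existence theorem in \cite{yau}.

\subsection{Lifting Quillen Equivalences}

The following statement contains \cite{yau} (7.4.1). It requires no cofibrancy conditions on the collections.

\begin{theorem}\label{qeq}
Suppose:
\begin{itemize}
\item $L : \M \rightleftarrows \N : G$ is a Quillen adjunction between convenient model categories, with $G$ lax symmetric monoidal.
\item $(S,\sO)$ and $(S,\sP)$ are augmented operadic collections in $\M$ and $\N$, and $\gamma : (S,\sO) \to (S,G\sP)$ is a map of operadic collections.
\end{itemize}
Then the functor $G_\gamma : \alg(S,\sP) \to \algso$ that applies $G$ entrywise and restricts along $\gamma$ is a right Quillen equivalence.
\end{theorem}

\begin{proof}
The functor $G$ preserves limits and $\kappa$-filtered colimits for some $\kappa$. Hence so does $G_\gamma : \alg(\sP_{\fC}) \to \alg(\sO_{\fC})$, which therefore has a left adjoint $L_{\fC}$. Naturality of $\gamma$ gives $G_\gamma u^* = u^*G_\gamma$, so maps $L_{\fC}A \to u^*B$ correspond naturally to maps $A \to u^*G_\gamma B$. Thus $(\fC,A) \mapsto (\fC,L_{\fC}A)$ is left adjoint to $G_\gamma$, and adjoint maps agree on colors. By Lemma \ref{classes}, $G_\gamma$ preserves fibrations and trivial fibrations, and a map is a weak equivalence exactly when its adjoint is.
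\end{proof}

Taking $G = \Id$ and $\gamma = \alpha$ shows that $\alpha^* : \algso \to \alg(S,\Ass)$ has a left adjoint $\alpha_!$ and that $(\alpha_!,\alpha^*)$ is a Quillen adjunction, as asserted in \cite{yau} (6.5.5). It is even a Quillen equivalence.

\subsection{Generating (Trivial) Cofibrations}

Regard an $\M$-category as an $(S,\Ass)$-algebra whose other entries are $\varnothing$. Let $\pt$ be the $\M$-category with one object and hom object $\one$, so that maps $\pt \to (\fC,A)$ are the elements of $\fC$. For $(m,n) \in S$ and $X \in \M$, let $C_{m,n}X$ be the free $(S,\Ass)$-algebra on $m+n$ distinct colors and a copy of $X$ in the corresponding entry. A map $C_{m,n}X \to (\fC,A)$ is an element $t \in S(\fC)$ of shape $(m,n)$ together with a map $X \to A(t)$.

Let $\Catab$ be the model category of $\M$-categories with object set $\{a,b\}$, with local weak equivalences and local fibrations. Let $\bbI$ be its object with all four hom objects equal to $\one$. Following \cite{bm13} (1.11), an \emph{interval} is a cofibrant object of $\Catab$ weakly equivalent to $\bbI$. A set $\cJ$ of intervals is \emph{generating} if every interval is a retract of the target of a trivial cofibration with domain in $\cJ$. For such a set, \cite{yau} (5.1.2) defines
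\[I^S = \{\varnothing \to \pt\} \cup \bigcup_{(m,n) \in S} C_{m,n}I, \qquad J^S = \{\pt \xrightarrow{a} H\}_{H \in \cJ} \cup \bigcup_{(m,n) \in S} C_{m,n}J.\]

\begin{definition}
An operadic collection $(S,\sO)$ is \emph{bounded} if there is a regular cardinal $\kappa$ with the following property. Whenever $\fC$ is a $\kappa$-directed union of subsets $\fC_\beta$, each entry of $\sO_{\fC}$ is the colimit of the corresponding entries of the $\sO_{\fC_\beta}$, taken over those $\beta$ for which they are defined.
\end{definition}

The collections for (wheeled) operads, properads, and props, and all the others in \cite{yau} (3.3.4), are bounded with $\kappa = \aleph_0$. Their entries are coproducts of copies of $\one$ indexed by $\fC$-colored graphs, and a graph uses only finitely many colors.

\begin{proposition}\label{generators}
In the setting of Theorem \ref{main}:
\begin{enumerate}
\item A map has the right lifting property with respect to $\alpha_!I^S$ (resp., $\alpha_!J^S$) if and only if it is a trivial fibration (resp., fibration).
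\item If $(S,\sO)$ is bounded, then both sets permit the small object argument, so they cofibrantly generate $\algso$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f : (\fC,A) \to (\fD,B)$ be a map. Lifting against all the sets $\alpha_!C_{m,n}I$ (resp., $\alpha_!C_{m,n}J$) says that $f$ is a local trivial fibration (resp., local fibration). Lifting against $\alpha_!(\varnothing \to \pt)$ says that $f_0$ is surjective. It remains to show that, for a local fibration $f$, the functor $f^{\cat}$ lifts against all the maps $\pt \to H$ exactly when $\fC$ is empty or $f_0$ is surjective.

If $\fC$ is empty, there is no lifting problem. If $f_0$ is surjective, first choose a preimage in $\fC$ of the image of $b$. We must then lift a map out of $H$ along a local fibration in $\Catab$. This is possible because $H$ is cofibrant and the fibration is trivial by Lemma \ref{collapse}.

For the converse, note that $\bbD$ is initial in $\Catab$, so it is an interval by Lemma \ref{collapse}. Hence there is a map $H \to \bbD$ in $\Catab$ for some $H \in \cJ$. Given $c \in \fC$ and $d \in \fD$, compose it with the functor $\bbD \to B^{\cat}$ that sends $a$ to $f_0c$ and $b$ to $d$. A solution of the resulting lifting problem provides a preimage of $d$.

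(2) Relative cell complexes for either set are injective on colors, since taking colors preserves colimits. Consider a sequence $(\fC_\beta,A_\beta)_{\beta < \lambda}$ of maps injective on colors, where $\lambda$ has cofinality at least $\kappa$. Put $\fC = \bigcup \fC_\beta$ and $A(t) = \operatorname{colim}_\beta A_\beta(t)$. Tensor products commute with filtered colimits, so boundedness gives
\[\sO_{\fC}\tbinom{t_0}{t_1,\ldots,t_n} \otimes \bigotimes_{i=1}^n A(t_i) \;\cong\; \operatorname{colim}_\beta \Bigl(\sO_{\fC_\beta}\tbinom{t_0}{t_1,\ldots,t_n} \otimes \bigotimes_{i=1}^n A_\beta(t_i)\Bigr).\]
The structure maps of the $A_\beta$ therefore make $A$ an $\sO_{\fC}$-algebra, and a map out of $A$ respects this structure exactly when its restrictions to all the $A_\beta$ do. So $(\fC,A)$ is the colimit of the sequence. The set of maps to $(\fC,A)$ from the domain of a generator is a singleton, or $\fC$, or $\coprod_t \M(X,A(t))$ with $t$ of a fixed shape. Each of these commutes with the colimit once the cofinality of $\lambda$ is large enough.
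\end{proof}

Part (2) is asserted in \cite{yau} (6.5.5) with no condition on the collection. In that generality it is false.

\begin{example}\label{ex:powerset}
Let $\M$ be the cartesian category of sets in which all maps are cofibrations and weak equivalences and the fibrations are the bijections. Take $I = J = \{0 \to 1,\ 2 \to 1\}$. This is a convenient model category by Theorem \ref{converse} below.

Let $S = \{(0,0),(1,1)\}$, and let $e$ be the unique element of $S(\fC)$ of shape $(0,0)$. Form $\sO_{\fC}$ from $\Ass_{\fC}$ by adjoining the power set $\mathcal{P}(\fC)$ as nullary operations with output $e$, and let functions act by direct image. This is an augmented operadic collection. Its algebras are small categories with object set $\fC$ together with a function $\mathcal{P}(\fC) \to A(e)$.

The initial $\sO_{\fC}$-algebra $Z_{\fC}$ has $Z_{\fC}(e) = \mathcal{P}(\fC)$, and $\fC \mapsto (\fC,Z_{\fC})$ is left adjoint to the color functor. So for every limit ordinal $\lambda$, the algebras $(\beta,Z_\beta)$ with $\beta < \lambda$ form a $\lambda$-sequence of pushouts of $\alpha_!(\varnothing \to \pt)$, with colimit $(\lambda,Z_\lambda)$. The element $\lambda \in \mathcal{P}(\lambda)$ comes from no earlier stage. Hence the domain $\alpha_!C_{0,0}(2)$, which corepresents $A(e)^2$, is not small relative to the $\alpha_!I^S$-cell complexes.
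\end{example}

\section{Obstructions to Admissibility}\label{sec:obstructions}

This section shows that the hypothesis of Theorem \ref{main} is necessary, and that the conclusion fails for the wheeled structures in chain complexes.

\subsection{The Converse}

\begin{theorem}\label{converse}
For a combinatorial monoidal model category $\M$ with cofibrant unit, the following are equivalent.
\begin{enumerate}
\item $\M$ is convenient.
\item All augmented operadic collections in $\M$ are admissible.
\item $(S,\Ass,\Id)$ is admissible for some $S$ that contains a pair $(m,n)$ other than $(0,0)$ and $(1,1)$.
\item Every map in $\M$ is a weak equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} says that (1) implies (2), and (3) is a special case of (2).

Assume (3). For $X \in \M$, let $B_X$ be the $(S,\Ass)$-algebra with underlying $\M$-category $\bbI$, with $X$ in the entry $(b,\ldots,b;\,b,\ldots,b)$ of shape $(m,n)$, and with $\varnothing$ in all remaining entries. Its restriction $A$ to the color set $\{a\}$ does not depend on $X$. The inclusion $A \to B_X$ is a weak equivalence, because its entries are identities and $a \cong b$ in $\pi_0\bbI$. A map $\varphi : X \to Y$ induces a map $B_X \to B_Y$ under $A$, which is a weak equivalence by the $2$-out-of-$3$ property. One of its entries is $\varphi$, so (4) holds.

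Assume (4). We check the four conditions of Def.\ \ref{def:convenient}. All hom sets of $\Ho(\M)$ are singletons, so $\pi_0$ sends each $\M$-functor that is the identity on objects to an isomorphism. For $R$, take the constant functor at the terminal object. The third condition only asks that certain maps be weak equivalences. For the fourth, factor the fold map as the identity of $\one \amalg \one$ followed by the fold map.
\end{proof}

\begin{remark}
Two assertions in \cite{yau} conflict with Theorem \ref{converse}. In (6.3.2) simplicial sets are said to satisfy the isofibration axiom. The functor $\bbD \to \bbT$ is a counterexample, since $\varnothing \to \Delta^0$ is a Kan fibration between Kan complexes. In the proof of (5.2.6) local weak equivalences are said to have the $2$-out-of-$3$ property. The maps $A \to B_X \to B_Y$ are a counterexample whenever $\varphi$ is not a weak equivalence.
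\end{remark}

\subsection{Wheeled Structures in Chain Complexes}

Let $\M$ be the category of unbounded or non-negatively graded chain complexes over a field $k$ of characteristic zero, with the projective model structure. Then $\pi_0$ is $H_0$. Our references for wheeled structures are \cite{mms,yj}. As before, $e$ is the element of $S(\fC)$ of shape $(0,0)$. For each color $c$ of a wheeled operad, wheeled properad, or wheeled prop $Z$, the entry $Z(c,c)$ is a differential graded algebra. Contraction is a natural chain map
\[\tr : Z(c,c) \longrightarrow Z(e) \qquad\text{with}\qquad \tr(xy) = (-1)^{|x||y|}\tr(yx).\]

The following argument was suggested by the Feigin--Tsygan description of cyclic homology through commutator quotients of free resolutions \cite{ft}, although it does not use that description.

\begin{theorem}\label{wheeled}
Each of the categories of wheeled operads, wheeled properads, and wheeled props in $\M$ contains a map that is not a weak equivalence followed by a fibration in the sense of Def.\ \ref{def:admissible}. So none of them has the Dwyer-Kan model category structure.
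\end{theorem}

\begin{proof}
Let $k[h]$ be the free associative algebra on a generator $h$ of degree $1$, with $dh = 1$. Then $d(h^n)$ is $h^{n-1}$ for odd $n$ and $0$ for even $n$, so $k[h]$ is acyclic. Let $v$ have degree $3$, and define $\tr : k[h] \to kv$ by $\tr(h^3) = v$ and $\tr(h^n) = 0$ for $n \neq 3$. This is a chain map. It is graded cyclic because $ij$ is even when $i+j = 3$.

Define $B$ with colors $\{a,b\}$ by $B(b,b) = k[h]$ and $B(e) = kv$, with all other entries zero. A connected graph whose vertices all have shape $(1,1)$ or $(0,0)$ is a line, a circle, or an isolated vertex. So the product and the trace make $B$ a wheeled properad, and also a wheeled operad. Let $A$ have the single color $a$ and all entries zero, and consider the inclusion $A \to B$.

For wheeled props, replace $A$ and $B$ by the wheeled props they freely generate, whose elements are linear combinations of formal disjoint unions. Then $A(e) = k$, $B(e) = k \oplus kv$, and $B(b,b) = k[h] \otimes (k \oplus kv)$, and all entries involving $a$ are still zero.

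In all three cases:
\begin{enumerate}
\item $A(a,a) = 0$ and $H_3A(e) = 0$.
\item All hom complexes of $B^{\cat}$ are acyclic, so $a \cong b$ in $H_0B^{\cat}$.
\item $h$ is the only element of degree $1$ in $B(b,b)$ with boundary $1$, and $\tr(h^3) = v$ is not a boundary.
\end{enumerate}

Suppose $A \to B$ factors as a weak equivalence $j : A \to Z$ followed by a fibration $q : Z \to B$. By (2), there is a color $z$ of $Z$ over $b$ that is isomorphic to $ja$ in $H_0Z^{\cat}$. By (1),
\[H_0Z(z,z) \cong H_0Z(ja,ja) = 0.\]
So $1_z = dx$ for some $x \in Z(z,z)$ of degree $1$, and $q(x) = h$ by (3). Graded cyclicity gives $\tr(x^2) = -\tr(x^2)$, and hence
\[d\tr(x^3) = \tr(x^2) = 0.\]
The cycle $\tr(x^3)$ is a boundary, because $H_3Z(e) \cong H_3A(e) = 0$. Its image under $q$ is $v$, which contradicts (3).
\end{proof}

\end{document}
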